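\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The sharp sign condition under specular reflection]{The sharp sign condition for the Boltzmann equation with external fields and specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cutoff Boltzmann equation with a given field $E$ in a strictly convex domain with a specularly reflecting wall. For a time-independent field, compatible data give local solutions that are $C^1$ away from the grazing set if and only if $E\cdot n\ge0$ on the wall. In terms of the kinetic distance $\alpha$, the spatial gradient grows at most like $\alpha^{-3}$, and at most like $\alpha^{-2}$ when $E\cdot n>0$. Both exponents are optimal. For time-dependent fields, $E\cdot n\ge0$ is still sufficient if $E$ has no zero on the wall, but it is not sufficient in general.
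\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dilute gas in a container $\Omega\subset\R^3$, acted on by a given field $E(t,x)$, has a density $F(t,x,v)\ge0$ that solves
\begin{equation}\label{B}
\T F:=\p_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F).
\end{equation}
The collision operator is
\[
Q(F_1,F_2)=\int_{\R^3}\int_{\mathbb S^2}|v-u|^\kappa q_0\Big(\frac{v-u}{|v-u|}\cdot\omega\Big)\big[F_1(u')F_2(v')-F_1(u)F_2(v)\big]\dd\omega\dd u
=Q_{\rm gain}(F_1,F_2)-\nu(F_1)F_2,
\]
where $v'-v=u-u'=[(u-v)\cdot\omega]\omega$, $0\le\kappa\le1$ and $0\le q_0(\sigma)\le C|\sigma|$. We write $\mu=e^{-|v|^2/2}$, $F=\sqrt\mu f$ and $\jv=(1+|v|^2)^{1/2}$.

The domain is bounded and convex, and its boundary is $C^4$ with positive definite second fundamental form. The outward normal is $n$, and $\gamma_0=\{(x,v)\in\p\Omega\times\R^3:n(x)\cdot v=0\}$ is the grazing set. The boundary condition is
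\begin{equation}\label{spec}
F(t,x,v)=F(t,x,R_xv)\quad\text{for }x\in\p\Omega,\qquad R_xv=v-2(n(x)\cdot v)n(x).
\end{equation}
Any function with this property is called \emph{specular}. For $x$ near the wall, let $d$ be its distance to $\p\Omega$ and $y$ the nearest boundary point. The kinetic distance is
\[
\alpha(t,x,v)=\min\Big\{1,\big[(n(y)\cdot v)^2+d^2+\big(|v|^2+E(t,y)\cdot n(y)\big)d\big]^{1/2}\Big\},
\]
with $\alpha=1$ away from the wall. It is comparable to the weight of \cite{Cao}. Such weights go back to work on the Vlasov equation \cite{Guo94,HV}.

Bounded solutions near equilibrium were constructed in \cite{Guo10,KL}. For $E=0$, Guo, Kim, Tonon and Trescases \cite{GKTT} proved $C^1$ regularity away from $\gamma_0$. Cao \cite{Cao} treated $C^2$ fields with $E\cdot n\ge C_E>0$ on the wall. Both papers bound $\alpha^\beta\nabla_xf$ and $\alpha^{\beta-1}\nabla_vf$, with velocity weights, for $2<\beta<3$. The strict sign condition also underlies the weighted $C^1$ estimates for diffuse and inflow boundaries in \cite{CaoD,CJ}. For diffuse reflection and $E\cdot n=0$, weighted $W^{1,p}$ estimates were obtained in \cite{CKL}.

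We determine which sign condition is needed and which exponents are attained. Fields are defined on $\R\times\bar\Omega$, and $E\in C^k$ includes boundedness of the derivatives up to order $k$. We consider three classes:
\begin{itemize}
\item[(A)] $E\in C^2$, and $E\cdot n\ge C_E>0$ on the wall;
\item[(B)] $E\in C^2$ is independent of time, and $E\cdot n\ge0$ on the wall;
\item[(C)] $E\in C^3$, and both $E\cdot n\ge0$ and $|E|\ge C_E>0$ on the wall.
\end{itemize}

\begin{theorem}[Weighted $C^1$ estimate]\label{main}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $0<\theta<\frac14$ and $b\in\R$. Let $F_0=\sqrt\mu f_0\ge0$ be specular, with
\[
N_0=\|e^{\theta|v|^2}f_0\|_\infty<\infty,\qquad
N_1=\|\jv^{1-b}\nabla_xf_0\|_\infty+\|\jv^{2-b}\nabla_vf_0\|_\infty<\infty.
\]
There are $T,\varpi,C>0$, depending on $f_0$ only through an upper bound for $N_0$, such that \eqref{B}, \eqref{spec} has a unique solution on $[0,T]$, and
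\begin{equation}\label{est}
\Big\|e^{-\varpi\jv t}\frac{\alpha^\beta}{\jv^{b+1}}\nabla_xf(t)\Big\|_\infty+
\Big\|e^{-\varpi\jv t}\frac{\alpha^{\beta-1}}{\jv^{b-1}}\nabla_vf(t)\Big\|_\infty\le C(N_0+N_1)
\end{equation}
holds there with $\beta=3$. If also $f_0\in C^1$ and
\begin{equation}\label{comp}
v\cdot\nabla_xF_0+E(0,x)\cdot\nabla_vF_0\quad\text{is specular},
\end{equation}
then $f$ is $C^1$ away from $\gamma_0$.

Suppose in addition that $|E|^2\le C'E\cdot n$ on the wall, as is the case under {\rm(A)} and for $E=0$. Then \eqref{est} holds with $\beta=2$. Moreover the conclusions extend, with other constants, to every finite interval $[0,T']$ on which $e^{\theta'|v|^2}f$ is bounded for some $\theta'>0$.
\end{theorem}

Call $F_0$ \emph{admissible} if it is $C^1$ and satisfies all the hypotheses on the data above, including \eqref{comp}. We say that a property \emph{fails} if, for arbitrarily small $t>0$, there are arbitrarily small admissible data whose solutions do not have it at time $t$.

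\begin{theorem}[Sharpness]\label{sharp}\leavevmode
\begin{itemize}
\item[(i)] If $E\in C^2$ is independent of time and $E\cdot n<0$ at one point of the wall, then local Lipschitz continuity in $\Omega\times\R^3$ fails.
\item[(ii)] In the unit ball, for every $N\ge2$ there is a time-dependent $E\in C^N$ with $E\cdot n\ge0$ for which local Lipschitz continuity in $\Omega\times\R^3$ fails.
\item[(iii)] In the unit ball there is a smooth time-independent field with $E\cdot n\equiv1$ for which finiteness of the left side of \eqref{est} fails for every $\beta<2$. There is another, with $E\cdot n\equiv0$, for which it fails for every $\beta<3$.
\end{itemize}
\end{theorem}

Thus $E\cdot n\ge0$ is necessary and sufficient for time-independent fields. In the settings of \cite{Cao,GKTT}, Theorem \ref{main} reaches the endpoint $\beta=2$.

Three comments on the hypotheses are in order. The norm $N_1$ carries no power of $\alpha$, but for $b=2$ it is finite for all data considered in \cite{Cao}, which lie in $W^{1,\infty}$. Condition \eqref{comp} is not listed in \cite{Cao}, but it is necessary, because $\p_tF$ and $Q(F,F)$ are specular for a $C^1$ solution; for $E=0$ it appears in \cite{GKTT}. Finally, \cite{Cao} states its result for a $C^3$ boundary, but its Lemma 7 differentiates the curvature twice, as we do. For general fields in (B) and (C) our result is local in time, and we do not know whether it extends to long times.

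The proof has two ingredients. The first is to compare neighbouring trajectories at equal phases of their bouncing motion rather than at equal times. Their difference is then tangent to the wall at every reflection, and it solves an ordinary differential equation without singular coefficients. This replaces the products of Jacobian matrices in \cite{GKTT,Cao}. Phase variables and adiabatic invariants are classical tools for systems with impacts; see \cite{GN}.

The second ingredient treats $E\cdot n=0$. The field can then bring a particle almost to rest on the wall, and the usual velocity lemma breaks down. Near such a moment the normal motion resembles a ball bouncing under the force $\ddot d=-\tau^2$. We show that the passage amplifies variations by at most $\alpha^{-1}$, and that a large amplification occurs only for a thin set of velocities. The collision integral therefore remains bounded.

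Constants in $\lesssim$ and $\sim$ depend on $\Omega$, $E$, $\theta$, $b$ and the collision kernel. A dot denotes the derivative $\T$ along trajectories.

\section{Local existence and the transport problem}

In this section $E$ is any $C^2$ field. A trajectory solves $\dot X=V$, $\dot V=E(s,X)$ and is reflected by $R_X$ at the wall. It is \emph{regular} on a compact time interval if it avoids $\gamma_0$ and has finitely many reflections there. The pieces between reflections are its \emph{flights}.

Almost every trajectory is regular, and the flow preserves Lebesgue measure. Indeed, the states that reach $\gamma_0$ after finitely many reflections lie in countably many $C^1$ images of the five-dimensional manifold $\R\times\gamma_0$. The map from one reflection to the next preserves $|n\cdot v|\dd t\dd S_x\dd v$ and is strictly monotone in time. By Poincar\'e recurrence, infinitely many reflections in bounded time therefore occur only on a null set.

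Let $(X(s),V(s))$ be the backward trajectory from $(t,x,v)$. Solutions are understood in the mild sense,
\[
F=\mathcal SF_0+\mathcal IQ(F,F),\qquad \mathcal SF_0=F_0(X(0),V(0)),\qquad \mathcal IH=\int_0^tH(s,X(s),V(s))\dd s.
\]
For $T\le1$ put $p(t)=\frac14+\theta(1-\frac t2)$ and $\|F\|_0=\sup_{t\le T}\|e^{p(t)|v|^2}F(t)\|_\infty$. The next two lemmas are standard.

\begin{lemma}[Local existence]\label{local}
Let $F_0$ be complex valued, with $\sqrt TN_0$ small. The iterates
\begin{equation}\label{iter}
F^0=0,\qquad F^{j+1}=\mathcal SF_0+\mathcal IQ(F^j,F^j)
\end{equation}
satisfy $\|F^{j+1}-F^j\|_0\lesssim2^{-j}N_0$. Their limit is the unique solution with $\|F\|_0<\infty$. It depends on $F_0$ in a Lipschitz way, and it is nonnegative if $F_0$ is.
\end{lemma}

\begin{proof}
Since $|V(s)|^2=|v|^2+O(\jv(t-s))$, we have $e^{p(t)|v|^2-p(s)|V(s)|^2}\lesssim e^{-\theta|v|^2(t-s)/4}$. Conservation of energy gives $|Q(F_1,F_2)|\lesssim\jv e^{-p(t)|v|^2}\|F_1\|_0\|F_2\|_0$. Hence $\|\mathcal SF_0\|_0\lesssim N_0$ and $\|\mathcal IQ(F_1,F_2)\|_0\lesssim\sqrt T\|F_1\|_0\|F_2\|_0$, and the contraction principle applies. For $F_0\ge0$, the scheme $\T F^{j+1}+\nu(F^j)F^{j+1}=Q_{\rm gain}(F^j,F^j)$ preserves positivity and converges by the same bounds.
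\end{proof}

\begin{lemma}[Grad's estimate]\label{grad}
If $p>\frac14$ and $|F_1|\le e^{-p|v|^2}$, then for some $c>0$
\[
|Q_{\rm gain}(F_1,F_2)|+|Q(F_2,F_1)|\lesssim_p\sqrt{\mu(v)}\int_{\R^3}\frac{e^{-c|v-u|^2}}{|v-u|}\frac{|F_2(u)|}{\sqrt{\mu(u)}}\dd u.
\]
\end{lemma}

\begin{proof}
In Carleman's variables $a=v'-v$, $a'=u'-v$,
\[
|Q_{\rm gain}(F_1,F_2)|\lesssim\iint|a+a'|^{\kappa-1}|F_1(v+a')||F_2(v+a)|\,\delta(a\cdot a')\dd a\dd a'.
\]
The right side is symmetric in $F_1$ and $F_2$. The integral in $a'$ is $O(|a|^{-1}e^{-p\sigma^2})$ with $\sigma=v\cdot a/|a|$, and
\[
\tfrac14(|v|^2-|v+a|^2)-p\sigma^2=-\tfrac14|a|^2-\tfrac12|a|\sigma-p\sigma^2\le-c|a|^2.
\]
For the loss term use $|v-u|^\kappa e^{-(p-1/4)|v|^2-|u|^2/4}\lesssim|v-u|^{-1}e^{-c|v-u|^2}$.
\end{proof}

\begin{lemma}\label{qual}
Suppose that every backward trajectory starting off $\gamma_0$ at a time $t\le T$ is regular on $[0,t]$. Let $F_0$ be specular and $C^1$ off $\gamma_0$, and let it satisfy \eqref{comp}. Let $H$ be specular, continuous off $\gamma_0$, and $C^1$ for $x\in\Omega$. Assume that, near each non-grazing point of the wall, $ZH=O(d^{-1/2})$ for every $C^1$ vector field $Z$ in $(t,x,v)$ tangent to the wall. Then $\mathcal SF_0+\mathcal IH$ is specular and $C^1$ off $\gamma_0$.
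\end{lemma}

\begin{proof}
Extend $H$ to $t<0$ by $2H(0)-H(-t)$, and similarly beyond $T$. Near a non-grazing reflection, let $(P,\sigma)$ label the state reached a time $\sigma$ after a reflection at $P\in\R\times\p\Omega\times\R^3$, with $\sigma<0$ before the reflection. These are $C^2$ coordinates on each of the sides $\sigma\ge0$ and $\sigma\le0$. Together with interior charts, they make the non-grazing phase space, with mirror points identified, into a manifold on which $\T$ is a $C^1$ vector field. In the new charts $\T=\p_\sigma$.

The two conditions on $F_0$ say that it is $C^1$ on the hypersurface $\{t=0\}$ of this manifold. The function $H$ is continuous and $\p_PH=O(|\sigma|^{-1/2})$, so $\int_0^\sigma H$ is $C^1$. Hence $\T U=H$ has a $C^1$ solution near every point. Our function differs from $U$ by a function constant on trajectories. The claim follows by covering a backward trajectory with finitely many such neighbourhoods.
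\end{proof}

\section{Boundary coordinates and the velocity lemma}

Until Section \ref{secsharp} we assume (A), (B) or (C). Times lie in $[0,T_0]$, where $T_0=T_0(\Omega,E)$ is small.

Let $S=\nabla n$ be the shape operator. In a thin collar $\{d\le3d_0\}$ use the coordinates
\[
x=y-d\,n(y),\qquad w=-n\cdot v,\qquad\eta=(I-dS)(v+wn),\qquad z=(y,\eta)\in T\p\Omega.
\]
Derivatives in $z$ are taken in finitely many fixed charts, linear in $\eta$. We extend $d$ to a $C^2$ function that exceeds $3d_0$ outside the collar, and put $w=v\cdot\nabla d$ there. Differentiating, and using $v=(I-dS)\dot y-wn$, gives
\begin{equation}\label{ode}
\dot z=Y(t,z,d),\qquad\dot d=w,\qquad\dot w=-G(t,z,d),
\end{equation}
where
\[
Y_y=(I-dS)^{-2}\eta,\qquad Y_\eta=(I-dS)E_{\rm tan}+\mathsf B(y,d)[\eta,\eta],\qquad G=\eta\cdot S(I-dS)^{-3}\eta+E\cdot n.
\]
Here $\mathsf B$ is a quadratic form with $C^1$ coefficients, and $G\in C^2$. The terms containing $w$ cancel in $\dot\eta$. A reflection only changes the sign of $w$.

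Let $g=G|_{d=0}$. A nonnegative function $h$ on $\R\times\p\Omega$ with bounded second derivatives satisfies $|\nabla h|\lesssim\sqrt h$, and we apply this to $h=E\cdot n$. On $\mathcal U=\{d\le2d_0,\ |v|\le2\}$ we obtain
\[
g\sim|\eta|^2+E(t,y)\cdot n,\qquad|\p_{t,z}g|\lesssim\sqrt g.
\]
On $\mathcal U\setminus\gamma_0$ define a time scale $\ell$ and a tangential scale $\rho$ by
\[
m^2=g+|w|+d+|E(t,y)|^2,\qquad \ell^{12}=\Big(\frac g{m^2}\Big)^6+\Big(\frac w{m^2}\Big)^4+\Big(\frac d{m^2}\Big)^3,\qquad\rho=m\ell.
\]
Then $m\lesssim1$, $\ell\le1$, and
\begin{equation}\label{scales}
g\le\rho^2,\qquad|w|\le\rho^2\ell,\qquad d\le\rho^2\ell^2.
\end{equation}
At each point one of these three is an equality up to a constant factor. Our hypotheses ensure that either $E$ is independent of time or $m\sim1$. Therefore
\begin{equation}\label{coef}
|Y|+|\p_tY|+|\dot Y|\lesssim m,\qquad|G|\lesssim\rho^2,\qquad|\p_zG|\lesssim\rho,\qquad|\p_tG|+|\dot g|\lesssim m\rho.
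\end{equation}
Differentiating $m^2$ and $\ell^{12}$ now gives
\begin{equation}\label{slow}
|\dot m|\lesssim m,\qquad|\dot\ell|\lesssim1.
\end{equation}

Outside $\mathcal U$ set $\ell=\rho=1$. We have $\ell\sim\rho\sim1$ outside $\mathcal U_0=\{d\le d_0,\ |v|\le1\}$, and a trajectory that meets $\mathcal U_0$ stays in $\mathcal U$. Finally put
\[
\fa=|w|+\jv\rho\sqrt d,\qquad\e=\frac{\fa}{\jv\rho^2\ell}.
\]
By \eqref{scales}, $\alpha\lesssim\fa$ and $\e\lesssim1$. A \emph{step} of a trajectory is a time interval of length at most $c_1\ell/\jv$, with $c_1$ a small constant. Each of $\jv$, $\ell$, $\rho$ varies by a bounded factor on a step.

\begin{lemma}\label{rescale}
On a step in the collar, freeze $\jv$, $\ell$, $\rho$ and set
\[
\hat t=\frac{\jv t}\ell,\qquad\hat y=\frac y\rho,\qquad\hat\eta=\frac\eta{\jv\rho},\qquad\hat d=\frac d{\rho^2\ell^2},\qquad\hat w=\frac w{\jv\rho^2\ell}.
\]
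Then \eqref{ode} keeps its form, with $\hat G=G/(\jv\rho)^2$. Along the trajectory, $\hat Y$ and its first derivatives, and $\hat G$ and its first two derivatives, are uniformly bounded. Moreover $|\hat w|+\hat d^{1/2}\sim\e$, and $\hat G\sim1$ when $\e$ is small.
\end{lemma}

\begin{proof}
In $\mathcal U$, up to bounded factors, $\hat Y=Y/m$. Each derivative in $\hat z$ or $\hat d$ carries a factor $O(\rho)$. So does each derivative in $\hat t$ if $E$ depends on time, because then $\ell\sim\rho$. The bounds follow from \eqref{coef}. Outside $\mathcal U_0$ they hold because $Y_y$ is linear and $Y_\eta$, $G$ are quadratic polynomials in $\eta$. If $\e$ is small, then $g\sim\jv^2\rho^2$ and $\hat G=g/(\jv\rho)^2+O(\hat d)$.
\end{proof}

We say that a regular trajectory \emph{stalls} if $\ell_*:=\min\ell\le c_0$, where $c_0$ is a small constant. A stalling trajectory lies in $\mathcal U$. If $|E|^2\lesssim E\cdot n$ on the wall, then $m^2\lesssim g+|w|+d\le3m^2\ell^2$. In that case we take $c_0$ so small that no trajectory stalls.

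\begin{lemma}\label{stall}
Let a trajectory stall, with $\ell(s_*)=\ell_*$. Freeze $m$ at $s_*$, and put $\tau=s-s_*$ and $\fe=|\tau|+\ell_*/|\tau|$. Along the whole trajectory,
\begin{equation}\label{height}
\ell\sim\ell_*+|\tau|,\qquad d+w^2\lesssim m^2\ell_*^4.
\end{equation}
There are a uniform constant $L$ and a number $c_*\sim m^2$ such that, for $|\tau|\ge L\ell_*$,
\begin{equation}\label{asym}
G=c_*\tau^2(1+O(\fe)),\quad\dot G=2c_*\tau(1+O(\fe)),\quad\ddot G=2c_*(1+O(\fe)),\quad\e\lesssim(\ell_*/\tau)^2.
\end{equation}
\end{lemma}

\begin{proof}
At $s_*$ we have $|E(s_*,y)|^2\ge(1-3c_0^2)m^2$ and $Y_\eta=E(s_*,y)+O(\rho^2)$. Thus $|Y_\eta|\gtrsim m$ there. Since $|\dot Y|\lesssim m$ and $T_0$ is small, $|\eta(s)-\eta(s_*)|\gtrsim m|\tau|$. With $|\eta|\lesssim m\ell$ and \eqref{slow}, this gives $\ell\sim\ell_*+|\tau|$. It also gives $g\gtrsim m^2\tau^2$ for $|\tau|\ge L\ell_*$, if $L$ is large.

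Differentiate $G$ twice along \eqref{ode}. Using $|Y_y|\lesssim m\ell$, $\p_t\p_\eta G=0$, \eqref{scales} and \eqref{coef}, we find
\[
\ddot G=\p_t^2G+\p_\eta^2G[Y_\eta,Y_\eta]+O(m^2\ell).
\]
The sum of the first two terms has derivative $O(m^2)$. This is where $E\in C^3$ is used in case (C). If $2c_*$ is the value of this sum at $s_*$, then $\ddot G=2c_*+O(m^2\ell)$. The same holds for $\ddot g$.

The function $\dot g$ is continuous at reflections, and $g\lesssim m^2\ell_*^2$ and $|\dot g|\lesssim m^2\ell_*$ at $s_*$. Integrating twice gives, for $|\tau|\ge\ell_*$,
\[
\dot g=2c_*\tau+O(m^2|\tau|\fe),\qquad g=c_*\tau^2+O(m^2\tau^2\fe).
\]
If the range $|\tau|\ge L\ell_*$ is nonempty, the lower bound for $g$ forces $c_*\sim m^2$. Since $|G-g|\lesssim d$ and $|\dot G-\dot g|\lesssim|w|+d$, the first three claims in \eqref{asym} follow.

Now consider $\mathfrak h=d+w^2/(2g)$ for $|\tau|\ge L\ell_*$. It is continuous at reflections, and
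\[
\dot{\mathfrak h}=-\frac{w(G-g)}g-\frac{w^2\dot g}{2g^2}.
\]
The first term is $O(d)$, and $\dot g$ has the sign of $\tau$. Hence $\mathrm d\mathfrak h/\mathrm d|\tau|\le C\mathfrak h$. At $|\tau|=L\ell_*$ we have $\mathfrak h\lesssim m^2\ell_*^4$ by \eqref{scales}, so this bound persists. Together with \eqref{scales} for $|\tau|\le L\ell_*$, it proves \eqref{height}. It also gives $\fa^2\lesssim g\mathfrak h\lesssim m^4\tau^2\ell_*^4$, which is the bound for $\e$.
\end{proof}

\begin{lemma}[Velocity lemma]\label{vel}
For $t\le T_0$ and $(x,v)\notin\gamma_0$, the backward trajectory is regular on $[0,t]$.
\end{lemma}

\begin{proof}
Let it be regular on $[s_1,t]$. By \eqref{height} at time $t$, the scale $\ell$ has a positive lower bound independent of $s_1$. So $[s_1,t]$ consists of a bounded number of steps. Where $\e$ is small, $A^2=w^2+2Gd\sim\fa^2$ and $A\dot A=\dot Gd$. By Lemma \ref{rescale}, $\fa$ therefore changes by a bounded factor on each step, and it is bounded below independently of $s_1$. On the wall $\fa=|w|$. Hence the trajectory stays away from $\gamma_0$, and the times between reflections are bounded below.
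\end{proof}

\section{Derivative estimate along specular trajectories}

A vector $\zeta=(\lambda,\delta x,\delta v)\in\R^7$ acts on functions of $(t,x,v)$ as a directional derivative. We allow variations of the time coordinate as follows.

\begin{definition}
A \emph{variation} along a regular trajectory is a vector $\zeta(s)$, $0<s\le t$, with these properties. Its time component $\lambda$ is piecewise Lipschitz, with finitely many jumps, none at a reflection. On each flight $\zeta=J+\lambda\T$, where $J$ has time component zero and solves the linearized equations of motion. At each reflection $\zeta d=0$, the component $\zeta z$ is continuous, and $\zeta w$ changes sign.
\end{definition}

For $\psi\in C^2$, on each flight and away from the jumps of $\lambda$,
\begin{equation}\label{comm}
\frac{\mathrm d}{\mathrm ds}\zeta\psi=\zeta\dot\psi+\dot\lambda\,\dot\psi.
\end{equation}
If $F$ is specular and $C^1$ off $\gamma_0$, then $\zeta F$ is continuous at reflections. For $F=\mathcal SF_0+\mathcal IH$ as in Lemma \ref{qual}, we have $\zeta F=JF+\lambda H$ and $\frac{\mathrm d}{\mathrm ds}JF=JH$ on flights. Hence, when $\zeta H$ is integrable,
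\begin{equation}\label{duh}
\zeta F(t)=(JF_0+\lambda H)\big|_{s=0+}+\int_0^t\zeta H\dd s+\int_{(0,t]}H\dd\lambda.
\end{equation}

For $x\in\Omega$ in the collar, set
\[
\|\zeta\|=\frac{\jv|\lambda|}\ell+\frac{|\zeta y|+\jv^{-1}|\zeta\eta|}\rho+\frac{|\zeta d|}d+\frac{|\zeta w|}{\fa}.
\]
Outside the collar set $\|\zeta\|=\jv|\lambda|+|\delta x|+\jv^{-1}|\delta v|$. The two expressions are comparable where $d\ge d_0$. The size of a variation is
\[
\mathcal N_t(\zeta)=\sup_{0<s\le t}e^{-C_0\int_s^t\langle V\rangle}\big(\|\zeta(s)\|+\Var_{[s,t]}\lambda\big),
\]
where $C_0$ is a large constant and reflection times are omitted. Define $\M(t,x,v)=1$ if the backward trajectory does not stall on $[0,t]$. If it stalls, define
\[
\M(t,x,v)=\min\{\e^{-1},(\ell/\ell_*)^3\},
\]
with $\e$ and $\ell$ evaluated at $(t,x,v)$. In both cases
\begin{equation}\label{Malpha}
1\lesssim\M\lesssim\alpha^{-1}.
\end{equation}

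\begin{theorem}\label{flow}
Let $t\le T_0$ and $x\in\Omega$. Every vector at $(t,x,v)$ is the final value $\zeta(t)$ of a variation with
\[
\mathcal N_t(\zeta)\lesssim\M(t,x,v)\,\|\zeta(t)\|.
\]
\end{theorem}

\begin{proof}
\emph{Part 1. A single step.} Consider a step whose endpoints are not reflection times. We show that a vector at either endpoint extends to a variation on the step for which $\|\zeta\|$ and $\jv\ell^{-1}\Var\lambda$ are bounded by a constant times the starting norm.

Away from the wall, keep $\lambda$ constant and use Gronwall's inequality. In the collar use the variables of Lemma \ref{rescale} and drop the hats, so that
\[
\|\zeta\|\sim|\lambda|+|\zeta z|+\frac{|\zeta d|}d+\frac{|\zeta w|}{|w|+\sqrt d}.
\]
Fix a small $\delta>0$, and then take $c_1\ll\delta^2$.

Suppose that $\e\ge\delta$ at the start. Then either $d\gtrsim\delta^2$ throughout the step or $|w|\gtrsim\delta$ throughout. In the first case keep $\lambda$ constant. In the second choose $\lambda$ so that $\zeta d\equiv0$. This needs an initial jump of size $O(\|\zeta\|)$, and \eqref{comm} gives $\dot\lambda=-\zeta w/w$. In both cases \eqref{comm} and Gronwall's inequality prove the claim.

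Suppose that $\e\le\delta$ at the start. Then $\e\lesssim\delta$ and $G\sim1$ throughout. Introduce the amplitude $A$, the phase $\phi$, and two auxiliary quantities:
\[
A=\sqrt{w^2+2Gd},\qquad\phi=\frac wA,\qquad\vartheta=\frac{Gd}{A^2}=\frac{1-\phi^2}2\in[0,\tfrac12],\qquad\Xi=\frac{A\dot G}{G^2}=O(\e).
\]
By \eqref{ode},
\begin{equation}\label{phase}
\frac{\dot A}A=\vartheta\frac{\dot G}G,\qquad\dot\phi=-\frac GA(1+\phi\vartheta\Xi).
\end{equation}
Choose $\lambda$ so that $\zeta\phi\equiv0$. Every vector satisfies $|\zeta A|/A+|\zeta\phi|\lesssim\|\zeta\|$, so the initial jump is $O(A\|\zeta\|)$. On the wall, $\zeta\phi=0$ is equivalent to $\zeta d=0$. Hence $\zeta$ continues through reflections as a variation.

Put $a=\zeta A/A$ and $r=\zeta G/G$. From $w=\phi A$ and $d=\vartheta A^2/G$ we get
\[
\zeta w=aw,\qquad\zeta d=(2a-r)d.
\]
Since $d$ is small, it follows that $|r|\lesssim|\lambda|+|\zeta z|+|a|\sim\|\zeta\|$. The middle expression is continuous at reflections, and just after the initial jump it is bounded by a multiple of the starting norm. Apply \eqref{comm} to $\log G$, $\log A$ and $\phi$, and use $\zeta\vartheta=0$:
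\begin{equation}\label{sys}
\dot r=\frac{\zeta\dot G}G+(\dot\lambda-r)\frac{\dot G}G,\qquad\dot a=\vartheta\dot r,\qquad
\dot\lambda=a-r-\frac{\phi\vartheta\,\zeta\Xi}{1+\phi\vartheta\Xi}=a-r+O(\e\|\zeta\|).
\end{equation}
These derivatives and that of $\zeta z$ are $O(\|\zeta\|)$, so Gronwall's inequality proves the claim. The relations \eqref{phase} and \eqref{sys} keep their form in the original variables.

If the trajectory does not stall, $[s,t]$ consists of $O(1+\jv(t-s))$ steps. This proves the theorem in that case.

\smallskip
\emph{Part 2. The outer ranges of a stalling trajectory.} Use the notation of Lemma \ref{stall}. Enlarge $L$ and decrease $T_0$ so that $\e\lesssim\fe\ll1$ for $|\tau|\ge L\ell_*$. On each of these two ranges impose $\zeta\phi\equiv0$. Put
\[
\chi=\frac{Jz}{m\tau},\qquad q=2a-3r,\qquad\Theta=3-2\vartheta\in[2,3].
\]
Since $\zeta z=Jz+\lambda Y$, we have $\|\zeta\|\sim|\lambda/\tau|+|\chi|+|a|$. By \eqref{scales} and \eqref{coef},
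\[
Jd=\zeta d-\lambda w=O(m^2\tau^4\|\zeta\|),\qquad Jw=\zeta w+\lambda G=O(m^2|\tau|^3\|\zeta\|).
\]
Moreover $|\p_zG|\lesssim m|\tau|$, $|\p_z\dot G|\lesssim m$ and $|\p_dG|+|\p_{d,w}\dot G|\lesssim1$. Insert these bounds and \eqref{asym} into $\zeta G=\lambda\dot G+JG$ and $\zeta\dot G=\lambda\ddot G+J\dot G$. This gives
\begin{equation}\label{rl}
r=\frac{2\lambda}\tau+O(|\chi|+\fe\|\zeta\|),\qquad\tau\frac{\zeta\dot G}G=r+O(|\chi|+\fe\|\zeta\|).
\end{equation}
In particular $\|\zeta\|\sim|r|+|q|+|\chi|$.

Let a prime denote $\tau\frac{\mathrm d}{\mathrm ds}$, the derivative with respect to $\log|\tau|$. We have $\tau\dot G/G=2+O(\fe)$ and $|\frac{\mathrm d}{\mathrm ds}Jz|\lesssim|Jz|+|Jd|$. Hence \eqref{sys} and \eqref{rl} yield
\begin{equation}\label{red}
r'=q+O(|\chi|+\fe\|\zeta\|),\qquad q'=-\Theta r',\qquad\chi'=-\chi+O(\fe\|\zeta\|).
\end{equation}
All three unknowns are continuous at reflections. For a large constant $C_1$, the quantities
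\[
\Phi_+=|r|+|q|+C_1|\chi|,\qquad\Phi_-=\max\{|r|,\ |q|+C_1|\chi|\}
\]
are comparable to $\|\zeta\|$. Since $\Theta\ge2$, \eqref{red} gives, almost everywhere,
\[
\Phi_+'\le C\fe\,\Phi_+,\qquad\Phi_-'\ge-(\Theta+C\fe)\Phi_-.
\]
On the other hand $\e\sim A/(m^2|\tau|^3)$, and \eqref{phase} gives $(\log(A/|\tau|^3))'=-\Theta+O(\fe)$. The integral of $\fe$ with respect to $\log|\tau|$ is bounded. Therefore, for $\tau_1,\tau_2$ of the same sign with $L\ell_*\le|\tau_1|\le|\tau_2|$,
\begin{equation}\label{inout}
\|\zeta(\tau_2)\|\lesssim\|\zeta(\tau_1)\|\lesssim\frac{\e(\tau_1)}{\e(\tau_2)}\|\zeta(\tau_2)\|,\qquad\frac{\e(\tau_1)}{\e(\tau_2)}\lesssim\Big|\frac{\tau_2}{\tau_1}\Big|^3.
\end{equation}

\smallskip
\emph{Part 3. Conclusion.} Follow a stalling trajectory backward from $t$. On $\tau\ge L\ell_*$ the norm grows by a factor $O(\M)$, by \eqref{inout} and $\e\lesssim1$. The range $|\tau|\le L\ell_*$ consists of $O(1)$ steps, so Part 1 applies. On $\tau\le-L\ell_*$ the norm grows by a bounded factor, by \eqref{inout}. In the outer ranges $|\dot\lambda|\lesssim\|\zeta\|$, so $\Var\lambda$ obeys the same bound as the norm.
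\end{proof}

\section{The nonlocal estimate and the weighted $C^1$ estimate}

The first two lemmas take the place of the nonlocal-to-local estimates of \cite{GKTT,Cao}.

\begin{lemma}\label{avg}
For each $c>0$, uniformly in $t\le T_0$, $x\in\Omega$ and $v\in\R^3$,
\[
\int_{\R^3}\frac{e^{-c|v-u|^2}}{|v-u|}\,\frac\M\rho(t,x,u)\dd u\lesssim_c1.
\]
\end{lemma}

\begin{proof}
Only $(x,u)\in\mathcal U$ needs attention. There we use the coordinates $(\eta,w)$ of $u$. If the trajectory does not stall, $\M/\rho\lesssim|\eta|^{-1}$. This function lies in $L^{5/3}_{\rm loc}(\R^3)$ and the kernel lies in $L^{5/2}$, so H\"older's inequality applies.

If the trajectory stalls, put $\rho_*=m\ell_*$. Interpolating the two bounds in the definition of $\M$ gives
\[
\frac\M\rho\lesssim\frac1\rho\Big(\frac{\rho^2}{|w|}\Big)^{11/12}\Big(\frac\rho{\rho_*}\Big)^{1/4}\lesssim|w|^{-11/12}\,\underline\rho(\eta)^{-1/4}.
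\]
Here $\underline\rho(\eta)$ is the infimum of $\rho_*$ over those $w$ for which the trajectory stalls. We claim that
\begin{equation}\label{thin}
|\{\eta:\underline\rho(\eta)<\sigma\}|\lesssim\sigma\qquad(0<\sigma<1).
\end{equation}

Take two stalling trajectories from the same $(t,x)$, with $\rho_*,\tilde\rho_*<\sigma$ and $|s_*-\tilde s_*|\le\sigma$. By \eqref{height}, both have $d\lesssim\sigma^2$ throughout. Thus $\Delta=z-\tilde z$ satisfies $|\dot\Delta|\lesssim|\Delta|+\sigma^2$, and
\[
|\Delta(s_*)-\Delta(t)|\lesssim T_0(|\Delta(t)|+\sigma^2).
\]
The $y$ component of $\Delta(t)$ is zero, and the $\eta$ component of $\Delta(s_*)$ is $O(\sigma)$. Since $T_0$ is small, $|\Delta(t)|\lesssim\sigma$. Sorting trajectories by the value of $s_*$, we cover the set in \eqref{thin} by $O(1/\sigma)$ discs of radius $O(\sigma)$. This proves the claim.

By \eqref{thin}, $\underline\rho^{-1/4}$ is bounded in $L^3$ on the bounded range of $\eta$. The kernel is bounded in $L^{3/2}$ in $\eta$, uniformly in $w$. Integrate first in $\eta$ and then in $w$.
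\end{proof}

\begin{lemma}\label{time}
For $R\ge\jv$, along the backward trajectory from $(t,x,v)$,
\[
\int_0^te^{-R(t-s)}\Big(1+\frac{|w|}{\jv\sqrt d}\Big)\dd s\lesssim R^{-1/2}.
\]
\end{lemma}

\begin{proof}
Change the sign of $d$ at each reflection. This gives a $C^1$ function $\tilde d$ whose first and second derivatives are $O(\jv)$ and $O(\jv^2)$. Let $I$ be an interval, and let $I'$ be a component of the subset of $I$ where $w\ne0$. Then $\int_{I'}|w|d^{-1/2}\dd s\lesssim(\operatorname{osc}_{I'}\tilde d)^{1/2}$. This is $O(\jv|I'|)$ if $w$ vanishes at an endpoint of $I'$. Otherwise $I'=I$, and it is $O((\jv|I|)^{1/2})$. Hence
\[
\int_I|w|d^{-1/2}\dd s\lesssim\jv|I|+(\jv|I|)^{1/2}.
\]
Now sum over consecutive intervals of length $1/R$.
\end{proof}

For large constants $K$ and $K'\gg K$, define the weight
\[
W(t,v)=\jv^{b-1}\sqrt{\mu(v)}\,e^{K\jv t+K't}.
\]
For $F$ specular and $C^1$ off $\gamma_0$ on $[0,T]$, $T\le T_0$, put
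\[
\|F\|_1=\sup\frac{|\zeta F(t,x,v)|}{W(t,v)\,\mathcal N_t(\zeta)}.
\]
The supremum runs over $0<t\le T$, $x\in\Omega$, $v\in\R^3$ and all variations ending there with $0<\mathcal N_t(\zeta)<\infty$. Let $\mathcal X$ be the class of such $F$ with $\|F\|_0+\|F\|_1<\infty$. By Theorem \ref{flow}, every vector $\zeta$ at an interior point satisfies
\begin{equation}\label{point}
|\zeta F|\lesssim\|F\|_1\,W\M\,\|\zeta\|.
\end{equation}

\begin{lemma}\label{bilinear}
Let $F_1,F_2\in\mathcal X$ and $\Pi=\|F_1\|_1\|F_2\|_0+\|F_1\|_0\|F_2\|_1$. Then $\mathcal IQ(F_1,F_2)\in\mathcal X$, and
\[
\|\mathcal IQ(F_1,F_2)\|_1\le\Big(\frac CK+\frac{C_K}{\sqrt{K'}}\Big)\Pi+C\|F_1\|_0\|F_2\|_0.
\]
\end{lemma}

\begin{proof}
Let $H=Q(F_1,F_2)$. It is specular, because $Q$ commutes with orthogonal maps of the velocity. By dominated convergence, \eqref{Malpha} and \eqref{point}, it is continuous off $\gamma_0$ and $C^1$ for $x\in\Omega$.

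Extend a vector $\zeta=(\lambda,\delta x,\delta v)$ at $(t,x,v)$ to all velocities by
\[
Z(u)=\big(\lambda,\ \delta x,\ \delta v+\mathsf A(u-v)\big),\qquad\mathsf A=\zeta n\otimes n-n\otimes\zeta n,
\]
with $\mathsf A=0$ outside the collar. Since $Q$ commutes with translations and rotations of the velocity,
\[
\zeta H=Q(ZF_1,F_2)+Q_{\rm gain}(F_1,ZF_2)-\nu(F_1)\,\zeta F_2.
\]
In the collar, $Z(u)y=\zeta y$ and $Z(u)d=\zeta d$. Because $\mathsf A$ is antisymmetric and $\mathsf An=\zeta n$, also $Z(u)w=\zeta w$. Finally $|Z(u)\eta-\zeta\eta|\lesssim|u-v||\delta x|$. Using $\rho\lesssim\ell\le1$, we obtain
\[
\|Z(u)\|\lesssim\frac{\langle u-v\rangle}{\rho(t,x,u)}\Big(1+\frac{|w|}{\jv\sqrt d}\Big)\|\zeta\|,
\]
where $w$ belongs to $v$. The same bound is clear outside the collar. Now \eqref{point} and Lemmas \ref{grad} and \ref{avg} give
\begin{equation}\label{nonlocal}
|\zeta H+\nu(F_1)\zeta F_2|\le C_K\,\Pi\,W\Big(1+\frac{|w|}{\jv\sqrt d}\Big)\|\zeta\|.
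\end{equation}
In particular Lemma \ref{qual} applies to $H$, by Lemma \ref{vel}.

Take a variation ending at $(t,x,v)$, and use \eqref{duh} with zero initial data. Differentiating $\log W$ along the trajectory shows that
\begin{equation}\label{gain}
W(s,V(s))\,\mathcal N_s(\zeta)\le e^{-R(t-s)}\,W(t,v)\,\mathcal N_t(\zeta),\qquad R=c(K\jv+K').
\end{equation}
We estimate each term of \eqref{duh} relative to $W(t,v)\mathcal N_t(\zeta)$. By the definition of $\|\cdot\|_1$,
\[
|\nu(F_1)\zeta F_2|(s)\lesssim\jv\,\Pi\,W(s,V(s))\,\mathcal N_s(\zeta),
\]
so this term contributes $O(\Pi\jv/R)=O(\Pi/K)$. By Lemma \ref{time}, the term in \eqref{nonlocal} contributes at most $C_K\Pi/\sqrt{K'}$. Finally $|\lambda(0+)|+\Var\lambda\lesssim e^{C\jv}\mathcal N_t(\zeta)$. Since $p(t)\ge\frac14+\frac\theta2$, the two terms containing $H$ itself contribute $O(\|F_1\|_0\|F_2\|_0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
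\emph{Part 1. Convergence of the iterates.} Let $T\le T_0$ be as in Lemma \ref{local}. Suppose first that $F_0$, possibly complex valued, is specular and $C^1$ off $\gamma_0$, and satisfies \eqref{comp}. Suppose also that for all vectors $\zeta$ at time zero
\begin{equation}\label{data}
|(\zeta-\lambda\T)F_0|\le N_2\,W(0,v)\,\|\zeta\|.
\end{equation}
The $x$ and $v$ components of $\zeta-\lambda\T$ are $O(\|\zeta\|)$ and $O(\jv\|\zeta\|)$. So admissible data satisfy \eqref{data} with $N_2\lesssim N_0+N_1$.

By Lemma \ref{qual}, \eqref{duh} and \eqref{gain}, we have $\mathcal SF_0\in\mathcal X$ and $\|\mathcal SF_0\|_1\lesssim N_2$. Choose $K$ and then $K'$ large in terms of $N_0$. Lemma \ref{bilinear} shows that the iterates \eqref{iter} lie in $\mathcal X$, and that
\begin{align*}
\|F^{j+1}\|_1&\le\tfrac12\|F^j\|_1+C(N_2+N_0^2),\\
\|F^{j+1}-F^j\|_1&\le\tfrac12\|F^j-F^{j-1}\|_1+C\big(N_0+\sup_i\|F^i\|_1\big)\|F^j-F^{j-1}\|_0.
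\end{align*}
Hence they are bounded and Cauchy in $\|\cdot\|_1$.

\smallskip
\emph{Part 2. Cartesian derivatives.} Let $U\in\mathcal X$ with $|\T U|\le N_3W$, and put $B=(\|U\|_1+N_3)W\M$. In the collar, \eqref{point} reads
\[
\frac\ell\jv|\p_tU|+\rho|\p_yU|+\jv\rho|\p_\eta U|+d|\p_dU|+\fa|\p_wU|\lesssim B.
\]
We have $w\p_dU=\T U-\p_tU-Y\cdot\p_zU+G\p_wU$. Lemma \ref{rescale} and $\fa\lesssim\jv\rho^2\ell$ therefore give $\fa|w\p_dU|\lesssim\jv^2\rho^2B$. Since $\fa^2\lesssim\fa|w|+\jv^2\rho^2d$, it follows that $\fa^2|\p_dU|\lesssim\jv^2\rho^2B$. Changing back to $(x,v)$ and using $\alpha\lesssim\fa\lesssim\jv\rho$, we get
\begin{equation}\label{cart}
\alpha^2\jv^{-2}|\nabla_xU|+\alpha|\nabla_vU|\lesssim B.
\end{equation}
Outside the collar this follows directly from \eqref{point}.

Apply \eqref{cart} to $F^{j+1}-F^j$, and use the equation for the time derivative. The iterates converge in $C^1$ on compact sets disjoint from $\gamma_0$. Now apply \eqref{cart} to $F^j$ and pass to the limit. By \eqref{Malpha} we obtain \eqref{est} with $\beta=3$ and $\varpi=K$.

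If $|E|^2\lesssim E\cdot n$, then $\M\equiv1$ and we obtain $\beta=2$. In this case \eqref{point} and the equation show that $F(T)$ again satisfies \eqref{comp} and \eqref{data}, with time zero replaced by $T$. We may therefore restart. If $e^{\theta'|v|^2}f$ is bounded on $[0,T']$, the time step and the constants $K,K'$ can be chosen uniformly. Finitely many restarts then reach $T'$.

\smallskip
\emph{Part 3. Lipschitz data.} We approximate $F_0$ by data as in Part 1. Cut off large $|v|$ radially, and use a partition of unity in $x$. Mollify the interior pieces. Extend each boundary piece by $F_0(z,d,w)=F_0(z,-d,-w)$, which is Lipschitz because $F_0$ is specular. Mollifying with a radial kernel gives a smooth $\tilde F$ such that $\tilde F$ and $w\p_d\tilde F$ are even in $w$ at $d=0$. Add to it
\[
\delta\,\psi(d/\delta)\,g(0,z)\,\frac{\p_w\tilde F(z,0,w)}w,\qquad\psi\in C_c^\infty(\R),\quad\psi(\sigma)=\sigma\text{ near }0.
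\]
The sum is $C^1$, is specular and satisfies \eqref{comp}.

As $\delta\to0$, the correction and its $z$ and $w$ derivatives tend to zero. In \eqref{data} its $d$ derivative is multiplied by $\zeta d-\lambda w$. On its support $|\zeta d|\lesssim\delta\|\zeta\|$, and $|\lambda g|\lesssim\jv\|\zeta\|$. Hence \eqref{data} holds with $N_2\lesssim N_0+N_1$ for small $\delta$.

The approximations converge to $F_0$ in the Gaussian norm with any smaller $\theta$. By Lemma \ref{local} the solutions converge; to reach $T'$, apply that lemma on successive short intervals. The bound \eqref{est} passes to the weak limit.
\end{proof}

\section{Sharpness}\label{secsharp}

We construct singularities for the collisionless solution $\mathcal SF_0$ and then show that collisions cannot always remove them. Let $F^\xi$ be the solution with datum $\xi F_0$. By Lemma \ref{local}, $F^\xi/\xi$ is bounded and holomorphic for small $\xi\in\mathbb C$, and it equals $\mathcal SF_0$ at $\xi=0$. We use the following form of the classical two-constants theorem.

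\begin{lemma}\label{amp}
Let $\varphi_k$ be holomorphic and uniformly bounded in $|\xi|<\xi_0$, and let $\delta_k\downarrow0$. Suppose that $|\varphi_k(\xi)|\le C_\xi\delta_k$ for each $\xi\in(0,\xi_0)$. Then $|\varphi_k(0)|=O(\delta_k^\sigma)$ for every $\sigma<1$.
\end{lemma}

\begin{proof}
We may assume that $|\varphi_k|\le1$ on the closed unit disc. Let $\omega_r$ be the harmonic measure of the disc slit along $[0,1)$, averaged over poles on the circle $|\xi|=r$. Subharmonicity gives $\log|\varphi_k(0)|\le\int_{(0,1)}\log|\varphi_k|\dd\omega_r$. By Fatou's lemma,
\[
\liminf_k\frac{\log|\varphi_k(0)|}{\log\delta_k}\ge\omega_r((0,1)).
\]
The right side tends to $1$ as $r\to0$.
\end{proof}

For (i) and (ii) it now suffices to find points $P_k,P_k'$ with regular backward trajectories, converging to the same $P\in\Omega\times\R^3$, such that
\begin{equation}\label{pairs}
|P_k-P_k'|\lesssim\delta_k\to0,\qquad|\mathcal SF_0(t,P_k)-\mathcal SF_0(t,P_k')|\gtrsim\delta_k^{\sigma_0}\quad\text{for some }\sigma_0<1.
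\end{equation}
Indeed, $\mathcal SF_0(t)$ is continuous near these points. Let $\varphi_k(\xi)$ be the difference of the averages of $F^\xi(t)/\xi$ over sufficiently small balls around $P_k$ and $P_k'$. Lemma \ref{amp} shows that $F^\xi(t)$ is not Lipschitz near $P$ for some arbitrarily small $\xi>0$.

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}(i)}]
This is the square-root singularity known from flow past an obstacle \cite{KL2,AL}. Let $E(y_0)\cdot n_0<0$, where $n_0=n(y_0)$. Near $(y_0,0)$ we have $\ddot d\ge2c>0$. Fix a small $t$ and let $\sigma\downarrow0$. Consider the trajectories whose states just after time $t/2$ are
\[
(y_0,\,-\sigma n_0)\qquad\text{and}\qquad(y_0-c^{-1}\sigma^2n_0,\,-\sigma n_0).
\]
The first has exactly one reflection in $[0,t]$, at time $t/2$. The second has none, since $d\ge\sigma^2/c-\sigma|\tau|+c\tau^2>0$ for $\tau=s-t/2$.

At time $t$ the two states differ by $O(\sigma^2)$. At time zero their values of $n_0\cdot v$ differ by at least $\sigma$. At both times they converge to an interior point as $\sigma\to0$. Take $0\le F_0\in C_c^\infty(\Omega\times\R^3)$ equal to $1+n_0\cdot v$ near the limiting initial state. Then \eqref{pairs} holds with $\sigma_0=\frac12$.
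\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}(ii)}]
We use a motion with accumulating impacts, as in the non-uniqueness example of Schatzman \cite{Sch}. Let $M=N+4$. Take the polygonal graph through the points $(2^{-k},(-1)^k2^{-Mk})$, $k\ge0$. Mollify its corners $k\ge1$, in a self-similar way, inside windows $I_k=2^{-k}[1-\iota,1+\iota]$ with $\iota=\iota(M)$ small. Call the resulting function $Z$.

Put $h=|\ddot Z|$ on $(0,1)$ and $h=0$ elsewhere. Then $h^{(j)}(s)=O(|s|^{M-2-j})$, so $h\in C^N(\R)$, and
\begin{equation}\label{zig}
\ddot Z=-h(s)\operatorname{sgn}Z.
\end{equation}
Let $E=h(t)x/|x|$ for $|x|\ge\frac12$, cut off smoothly near the origin. Every small solution of \eqref{zig} gives a radial trajectory with $d=|Z|$.

Let $\sigma_k\sim2^{-(M-1)k}$ be the absolute slope of $Z$ between $I_{k+1}$ and $I_k$. Then $\sigma_k\le\sigma_{k-1}/8$ and $\int_{I_k}h=\sigma_{k-1}+\sigma_k$. To the right of $I_k$, the function $Z_k=Z-2(-1)^k2^{-Mk}$ also solves \eqref{zig}, because it has the sign of $Z$ on every $I_j$ with $j<k$. Continue it backward as a solution.

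On $I_k$ its sign is opposite to that of $Z$, since $\iota$ is small. It therefore leaves $I_k$ with speed $2\sigma_{k-1}+\sigma_k$. The remaining windows have total impulse at most $2\sigma_k$. Hence the trajectory is regular, and
\[
\sigma_{k-1}\le|\dot Z_k(0)|\le3\sigma_{k-1}.
\]

Fix a small $t$ with $Z(t)\ne0$. Let $P_k$ and $P_k'$ be the states at time $t$ given by $Z_k$ and $Z_{k+1}$. Their distance is $O(\delta_k)$ with $\delta_k=2^{-Mk}$. The datum $F_0=|v|^{1+1/M}e^{-|v|^2}$ is admissible, because $E(0,\cdot)=0$. Its values at the two initial states differ by at least $c\sigma_{k-1}^{1+1/M}$. This is \eqref{pairs} with $\sigma_0=1-M^{-2}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}(iii)}]
Let $\beta_0$ be $2$ or $3$, and fix a small $t$. We shall find interior points $P_k$ with bounded velocities and $\alpha_k=\alpha(t,P_k)\le2^{-k}$, whose initial states are interior and approach the wall, such that
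\begin{equation}\label{lower}
\big|\p_d[w(0)](t,P_k)\big|\gtrsim\alpha_k^{-\beta_0}.
\end{equation}
Here $w(0)$ is the normal velocity of the backward trajectory at time zero, and the constant may depend on $t$.

This suffices. Let $F_0$ be a sum of nonnegative bumps with disjoint interior supports around the initial states. Choose the $k$th bump with $C^1$ norm $O(1/k)$ and with differential $k^{-1}\mathrm dw$ at its centre. Then $F_0$ is admissible, since it vanishes with its gradient on the wall. The proof of Theorem \ref{main} shows that the functions
\[
\varphi_k(\xi)=\alpha_k^{\beta_0}\,\xi^{-1}\p_dF^\xi(t,P_k)
\]
are holomorphic and uniformly bounded. By \eqref{lower}, $|\varphi_k(0)|\gtrsim1/k$. If the left side of \eqref{est} were finite for some $\beta<\beta_0$ and all small $\xi>0$, this would contradict Lemma \ref{amp} with $\delta_k=\alpha_k^{\beta_0-\beta}$.

\smallskip
\emph{The exponent $2$.} Let $E=x/|x|$ near the wall. Radial trajectories satisfy $\ddot d=-1$. Start at time $t$ from rest at height $d$, so that $\alpha\sim\sqrt d$. After $j$ backward reflections, $w(0)=t-2j\sqrt{2d}$. At the heights where this vanishes, $\p_d[w(0)]=-t/(2d)$. This is \eqref{lower} with $\beta_0=2$.

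\smallskip
\emph{The exponent $3$.} Let $E=(-x_2,x_1,0)/|x|^2$ near the wall. The plane $x_3=0$ is invariant. In it the angular momentum $x_1v_2-x_2v_1$ has derivative $1$ and modulus $|\eta|$. Take it equal to $\tau=s-t/2$. Then
\[
\ddot d=-G=-\tau^2(1-d)^{-3}.
\]
For small $c>0$ consider the even solution with $d=c^4/12$ at $\tau=0$. It stalls, with $m\sim1$, $\ell_*\sim c$ and $s_*=t/2+O(c)$. This shift of the origin of $\tau$ does not affect \eqref{asym} or \eqref{rl}--\eqref{inout}.

Let $J_e$ and $J_o$ be the linearized motions that have, at $\tau=0$, the values $Jz=0$ and
\[
(J_ed,J_ew)=(c^4/3,\,0),\qquad(J_od,J_ow)=(0,\,c^3).
\]
Their $d$ components are even and odd respectively. The normal motion preserves area, so their Wronskian is always $c^7/3$. The associated variations in the proof of Theorem \ref{flow} satisfy $\|\zeta\|\lesssim1$ for $0\le\tau\le t/2$. We claim that for both of them
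\begin{equation}\label{claim}
\lambda\sim t\quad\text{at }\tau=t/2,
\end{equation}
provided that $t$ and then $c$ are small.

As $c\to0$, the function $c^{-4}d(c\tau)$ converges on bounded intervals, together with its reflection times and linearizations, to the bouncing solution of $\ddot D=-\tau^2$ with $D=(1-\tau^4)/12$ on $[-1,1]$. Let $1=t_1<t_2<\cdots$ be the positive reflection times of $D$, and $w_j$ the speeds at those times. Since $\dot D^2+2\tau^2D$ has derivative $4\tau D$, we have $\frac13=w_1<w_2<\cdots$ and $t_j\to\infty$.

The even linearized solution is $p_e=4D-\tau\dot D$, by scaling invariance. The odd one, $p_o$, equals $\tau$ on $[-1,1]$. Both are affine on flights and change sign at reflections, and their Wronskian is $\frac13$. At a reflection $\lambda=-Jd/w$. So $\lambda/\tau$ at $t_j$ equals $1$ for $p_e$, and equals $\varrho_j=(p_o/p_e)(t_j)$ for $p_o$. We have $\varrho_1=3$, and the Wronskian on $(t_j,t_{j+1})$ gives
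\[
\varrho_j-\varrho_{j+1}=\frac1{3w_jw_{j+1}}\Big(\frac1{t_j}-\frac1{t_{j+1}}\Big)<3\Big(\frac1{t_j}-\frac1{t_{j+1}}\Big).
\]
Summing shows that $\varrho_j$ decreases to a strictly positive limit.

Return to $c>0$. By \eqref{red} and $\Theta\ge2$, we have $|\chi|+|q|\lesssim\tau+(c/\tau)^{1/2}$ in the outer range. By \eqref{rl} and \eqref{red}, $\lambda/\tau$ therefore changes by $O(t+t_j^{-1/2})$ between the $j$th reflection and $\tau=t/2$. Taking $j$ large, $t$ small and then $c$ small proves \eqref{claim}.

At $\tau=t/2$ we have $Jw=aw+\lambda G$, and $w\to0$ as $c\to0$. Thus the values $w_e=J_ew$ and $w_o=J_ow$ there are both $\gtrsim t^3$. The combination $w_oJ_e-w_eJ_o$ has $(Jd,Jw)=(c^7/3,0)$ at $s=t$, and $Jw=-2w_ew_o$ at $s=0$. It leaves the angular momentum unchanged, and by rotation invariance $w(0)$ does not depend on the angular position. Hence
\begin{equation}\label{c7}
|\p_d[w(0)]|\gtrsim t^6c^{-7}.
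\end{equation}

It remains to compute $\alpha$, which we do with the usual adiabatic invariant. Since $\vartheta-\frac13=\frac{\mathrm d}{\mathrm d\phi}\frac{\phi-\phi^3}6$, the relations \eqref{phase} and \eqref{asym} give
\[
\frac{\mathrm d}{\mathrm ds}\Big(\log A-\frac13\log G+\frac{\phi-\phi^3}6\,\Xi\Big)=O\Big(\frac\e\tau\Big)=O\Big(\frac{c^2}{\tau^3}\Big)
\]
in the outer range. The expression in parentheses is continuous at reflections. So $A^3/G$ stays comparable to its value $\sim c^7$ at $\tau=L\ell_*$. At $s=t$ this yields $\alpha\sim A\sim c^{7/3}$, with constants depending on $t$.

The number of reflections tends to infinity as $c\to0$, and their times depend continuously on $c$. We can therefore choose $c_k\to0$ such that $s=0$ and $s=t$ are not reflection times. Then \eqref{c7} is \eqref{lower} with $\beta_0=3$.
\end{proof}

\end{document}
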